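\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bl}{\boldsymbol{\ell}}
\begin{document}

\title{Kepler Orbits from Discrete Interactions,\\
an exactly solvable relativistic two-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two point masses that pass a single massless quantum back and forth form the simplest model of a discrete interaction. Its known solutions are confined to a line. We solve it in four-dimensional Minkowski space, for arbitrary masses, speeds and angular momentum, with four-momentum conserved at each exchange. The dynamics reduces exactly to a linear three-term recursion. The separations lie on a fixed Kepler conic and the scattering angle has Rutherford's form. Above a sharp threshold in angular momentum there are bound orbits on which both masses keep positive energy forever, which is impossible on a line. We bound their distance from a Newtonian orbit uniformly in time. We also sum de Souza's radial model to all orders and show that its repulsive phases are an effect of truncation.
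\end{abstract}

\section{Introduction}

Quantum theory pictures a force as an exchange of quanta, while classical gravity describes it by a smooth field. One way to study the passage between the two pictures is to take the first literally, and let bodies move freely except at isolated events where a quantum is absorbed and emitted. One then asks whether the familiar orbits emerge, and whether the small effects of discreteness accumulate into something new.

De Souza \cite{dS01,dS12} asked this for a non-relativistic test mass in radial motion, with postulated rules for the size and timing of the impulses. In \cite{dS12} he computed two orders of an expansion in the number of exchanges. The first is Newtonian. From the second he inferred repulsive phases and a logarithmic potential, and he conjectured that the full series has a closed form. Malyshev \cite{Mal} proved that a related one-dimensional model approaches Coulomb motion with an error $O(1/c)$ on bounded time intervals, and suggested that an extension to higher dimensions should exist. Artigue \cite{Art19,Art25} obtained attraction from elastic collisions with a mediator of negative energy, and solved a mirror-symmetric relativistic system on a line.

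The strongest result known to us is that of Ee, Kim and Lee \cite{EKL}. They solve the relativistic problem on a line for arbitrary masses and either sign of the mediator energy, and find an exact discrete Coulomb law. A line has no orbits and no deflection angles, however. Moreover, in the bound states of \cite{Art25,EKL} a massive body repeatedly passes through states of negative energy.

Here we remove the restriction to a line. Section 3 reduces the problem in $3+1$ dimensions to a linear recursion. Section 4 finds a conserved Runge--Lenz vector and the angular momentum above which a motion continues forever with positive energies. Section 5 gives the ellipses, the third law and the scattering angle in closed form. Section 6 compares the bound orbits with Newtonian ones over infinite time. Section 7 obtains the closed form conjectured in \cite{dS12}, and shows that the repulsion reported there does not occur.

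Our main tool is Levi-Civita's complex square root of the separation \cite{LC}. On a line it corresponds to the observation in \cite{EKL} that the flight lengths are perfect squares. Numerical schemes that preserve the Newtonian conics are well known \cite{MN,Cie,Koz}, and so are continuous relativistic models with a Runge--Lenz vector \cite{DST,CH}. In the present model no force law is supplied, and the conics follow from free flight and local conservation.

\section{The model}

Two point masses $M$ and $m$ move in Minkowski space, with signature $(+,-,-,-)$ and $c=1$. A massless quantum travels between them. A body that absorbs it re-emits it at once towards the other, and keeps its own rest mass.

\subsection*{The kinematics}

Let $Y_n=(t_n,\mathbf y_n)$ be the successive interaction events, on $M$ for even $n$ and on $m$ for odd $n$. The flights of the quantum are nonzero future null vectors
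\[
\ell_n=Y_{n+1}-Y_n=(r_n,\bl_n),\qquad r_n=|\bl_n| .
\]
One of the bodies goes straight from $Y_{n-1}$ to $Y_{n+1}$. We call its mass $m_n$, so that $m_n=m$ for even $n$ and $m_n=M$ for odd $n$. Its four-velocity $u_n$ is a future unit vector and its momentum is $p_n=m_nu_n$. If $2\rho_n>0$ is the proper duration of this segment, then
\begin{equation}\label{kin}
\ell_{n-1}+\ell_n=2\rho_nu_n,\qquad
\ell_{n-1}\cdot\ell_n=2\rho_n^2,\qquad
u_n\cdot\ell_{n-1}=u_n\cdot\ell_n=\rho_n .
\end{equation}
The last two relations follow from the first because the $\ell_n$ are null. Thus $\rho_n$ is the radar distance from that body to $Y_n$.

\subsection*{The dynamics}

The quantum has no spin and carries a four-momentum $k_n$. Its angular momentum is conserved in flight only if $Y_n\wedge k_n=Y_{n+1}\wedge k_n$, so we take $k_n=\kappa_n\ell_n$ with $\kappa_n$ real. The only dynamical law is conservation at $Y_n$:
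\begin{equation}\label{cons}
p_{n-1}+k_{n-1}=p_{n+1}+k_n .
\end{equation}
It is equivalent to the constancy of
\begin{equation}\label{P}
P=p_n+p_{n+1}+k_n .
\end{equation}
Each momentum is parallel to its own segment, so (\ref{cons}) also conserves the total angular momentum
\begin{equation}\label{J}
J=Y_n\wedge(p_{n+1}+k_n)+Y_{n+1}\wedge p_n=Y_n\wedge P+\ell_n\wedge p_n .
\end{equation}

These rules determine the motion. Suppose that $\ell_{n-1}$, $k_{n-1}$, $p_{n-1}$ and $p_n$ are known. Then (\ref{kin}) gives $\rho_n$ and $\ell_n$. Put $Q=p_{n-1}+k_{n-1}$, so that $p_{n+1}=Q-\kappa_n\ell_n$. A future timelike $p_{n+1}$ requires $Q\cdot\ell_n>0$. When this holds, there is exactly one such vector on the mass shell, given by
\[
\kappa_n=\frac{Q^2-m_{n+1}^2}{2\,Q\cdot\ell_n}.
\]
Otherwise we say that the motion terminates. The backward step is analogous. We call a motion \emph{complete} if it is defined for all $n\in\mathbb Z$.

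Squaring (\ref{cons}) and using (\ref{kin}) gives $\kappa_{n-1}\rho_{n-1}=\kappa_n\rho_{n+1}$. Hence $\kappa_n\rho_n\rho_{n+1}$ is a constant, which we call $-g$:
\begin{equation}\label{g}
k_n=-\frac{g\,\ell_n}{\rho_n\rho_{n+1}} .
\end{equation}
On a line $|g|$ is the invariant of \cite{EKL}. The impulse received at $Y_n$ is, in any frame,
\begin{equation}\label{kick}
\mathbf p_{n+1}-\mathbf p_{n-1}=\frac{g}{\rho_n}
\left(\frac{\mathbf y_{n-1}-\mathbf y_n}{\rho_{n-1}}+\frac{\mathbf y_{n+1}-\mathbf y_n}{\rho_{n+1}}\right).
\end{equation}
For $g>0$ it is a sum of pulls towards the retarded and advanced positions of the other body. Since $g$ is conserved, attraction never turns into repulsion.

For slow bodies at distance $r$, an impulse $2g/r$ arrives at intervals $2r$. With
\begin{equation}\label{G}
g=GMm
\end{equation}
these are the two rules postulated in \cite{dS12}.

\subsection*{The scope of the model}

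Attraction requires a quantum of negative energy, which is a formal device, as in \cite{Art25,EKL}. The case $g<0$ describes an ordinary photon. The value of $g$ is set by the initial data, so (\ref{G}) is a calibration.

Off a line the quantum must be aimed, and this is part of the definition of the model. The aiming needs no knowledge of the future: the target last changed its velocity at $Y_{n-1}$, on the past light cone of $Y_n$.

We assume that $g\neq0$ and that $P$ is future timelike. For $g<0$ the three terms of (\ref{P}) are future directed, so the second assumption is automatic and $P^2>(M+m)^2$.

\section{Solving the equations of motion}

We work in the frame where $P=(E,\mathbf 0)$. By (\ref{kin}), the spatial part of (\ref{P}) is a linear relation between $\bl_{n-1}$, $\bl_n$ and $\bl_{n+1}$ whose first and last coefficients are nonzero. All the $\bl_n$ therefore lie in one plane. We identify it with $\mathbb C$, so that $\mathbf a\cdot\mathbf b=\re(\bar ab)$ and $\mathbf a\times\mathbf b=\im(\bar ab)$.

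The vector $\mathbf r_n=(-1)^n\bl_n$ is the separation from $M$ to $m$ along the $n$th flight. Write it as a square:
\begin{equation}\label{z}
\mathbf r_n=z_n^2,\qquad \ell_n=\bigl(|z_n|^2,\,(-1)^nz_n^2\bigr).
\end{equation}
With $\zeta=\bar z_{n-1}z_n$ we have
\[
2\rho_n^2=\ell_{n-1}\cdot\ell_n=|\zeta|^2+\re(\zeta^2)=2(\re\zeta)^2 .
\]
The signs of the $z_n$ can thus be chosen one after another so that
\begin{equation}\label{rho}
\rho_n=\re(\bar z_{n-1}z_n),\qquad
p_n=\frac{m_n}{2\rho_n}\bigl(r_{n-1}+r_n,\,(-1)^n(z_n^2-z_{n-1}^2)\bigr).
\end{equation}
Since $\im(\zeta^2)=2\re\zeta\,\im\zeta$, the denominators cancel in the cross products:
\begin{equation}\label{cross}
\bl_n\times\mathbf p_n=-m_n\im(\bar z_nz_{n-1}),\qquad
\bl_n\times\mathbf p_{n+1}=-m_{n+1}\im(\bar z_nz_{n+1}).
\end{equation}

Equation (\ref{P}) says that $D=P-p_n-p_{n+1}$ is a multiple of $\ell_n$. This holds if and only if $\bl_n\times\mathbf D=0$ and $\ell_n\cdot D=0$. Indeed, the first condition gives $\mathbf D=\kappa\bl_n$, and the second then gives $D^0=\kappa r_n$. By (\ref{kin}), (\ref{rho}) and (\ref{cross}),
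\begin{align*}
\bl_n\times\mathbf D&=\im\bigl[\bar z_n(m_nz_{n-1}+m_{n+1}z_{n+1}-Ez_n)\bigr],\\
-\ell_n\cdot D&=\re\bigl[\bar z_n(m_nz_{n-1}+m_{n+1}z_{n+1}-Ez_n)\bigr].
\end{align*}
As $z_n\ne0$, the whole dynamics is
\begin{equation}\label{lin}
\boxed{\;m_{n+1}z_{n+1}+m_nz_{n-1}=Ez_n\;}
\end{equation}

Conversely, take a solution of (\ref{lin}) with $\re(\bar z_{n-1}z_n)>0$. Then (\ref{z}) and (\ref{rho}) define null flights and future momenta that obey (\ref{kin}). The same computation shows that $k_n=P-p_n-p_{n+1}$ is parallel to $\ell_n$, so we have a motion. This proves our main result.

\medskip\noindent
\emph{The motions of invariant mass $E$ are exactly the solutions of the linear recursion (\ref{lin}), followed for as long as $\re(\bar z_{n-1}z_n)>0$.}
\medskip

The positions need no further summation. With a suitable origin,
\begin{equation}\label{pos}
\mathbf y_n=(-1)^{n+1}\frac{m_n}{E}\,z_{n-1}z_n ,
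\end{equation}
because (\ref{lin}) then gives $\mathbf y_{n+1}-\mathbf y_n=(-1)^nz_n^2$.

\section{The constants of the motion}

We use the standard two-body quantities (see \cite{Tod})
\[
\mu=\frac{Mm}{E},\qquad
\gamma=\frac{E^2-M^2-m^2}{2Mm},\qquad
E_n=\frac{E^2+m_n^2-m_{n+1}^2}{2E}.
\]
They satisfy $E_n+E_{n+1}=E$. The number
\[
q^2\equiv E_n^2-m_n^2=\mu^2(\gamma^2-1)
\]
is independent of $n$ and may be negative.

\subsection*{The potential energy}

By (\ref{P}) and (\ref{g}), $(P-p_n)^2=(p_{n+1}+k_n)^2=m_{n+1}^2-2m_{n+1}g/\rho_n$. Solving for the energy of the body gives
\begin{equation}\label{vis}
p_n^0=E_n+\frac{\mu g}{m_n\rho_n}.
\end{equation}
The energy of the quantum, which serves as the potential energy, is therefore
\[
k_n^0=E-p_n^0-p_{n+1}^0=-\frac gE\left(\frac{m_{n+1}}{\rho_n}+\frac{m_n}{\rho_{n+1}}\right).
\]
It is a sum of two Newtonian terms, at every distance and speed.

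\subsection*{The Runge--Lenz vector}

Put $\omega_n=E_nz_n-m_nz_{n-1}$. Then (\ref{lin}) becomes
\begin{equation}\label{mat}
\begin{pmatrix}z_{n+1}\\ \omega_{n+1}\end{pmatrix}
=\frac1{m_{n+1}}\begin{pmatrix}E_{n+1}&1\\ q^2&E_{n+1}\end{pmatrix}
\begin{pmatrix}z_n\\ \omega_n\end{pmatrix}.
\end{equation}
This real matrix has determinant one and preserves the quadratic form $\omega^2-q^2z^2$. So $\im(\bar z_n\omega_n)$, $|\omega_n|^2-q^2|z_n|^2$ and
\begin{equation}\label{A}
\mathbf A=\tfrac12\,(q^2z_n^2-\omega_n^2)
\end{equation}
are constant along every solution of (\ref{lin}).

By (\ref{J}) and (\ref{cross}), the first constant is the angular momentum:
\begin{equation}\label{L}
L=\im(\bar z_n\omega_n)=m_n\im(\bar z_{n-1}z_n).
\end{equation}
By (\ref{rho}) and (\ref{vis}), the second is
\begin{equation}\label{en}
|\omega_n|^2-q^2r_n=m_n^2(r_{n-1}+r_n)-2m_nE_n\rho_n=2\mu g .
\end{equation}
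To interpret the third, let $s=\bar z_n\omega_n$, so that $|s|^2-\re(s^2)=2L^2$. Then
\begin{gather*}
2\mu g\,r_n=|s|^2-q^2r_n^2,\qquad
2\mathbf A\cdot\mathbf r_n=q^2r_n^2-\re(s^2),\\
4|\mathbf A|^2=(|\omega_n|^2-q^2r_n)^2+2q^2\bigl(|s|^2-\re(s^2)\bigr),
\end{gather*}
and hence
\begin{equation}\label{conic}
\mu g\,r_n+\mathbf A\cdot\mathbf r_n=L^2,\qquad
|\mathbf A|^2=\mu^2g^2+q^2L^2 .
\end{equation}

\medskip\noindent
\emph{For $L\neq0$ all the separations $\mathbf r_n$ lie on one conic with a focus at the origin, semi-latus rectum $L^2/(\mu|g|)$ and eccentricity $e$ given by}
\begin{equation}\label{ecc}
e^2=1+(\gamma^2-1)\frac{L^2}{g^2}.
\end{equation}
\emph{There is no precession, at any speed or mass ratio.}

\subsection*{Motions that last forever}

Assume that $E^2>|M^2-m^2|$, which means that both $E_n$ are positive. This holds whenever the binding energy $M+m-E$ is at most the smaller mass.

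Extend $z_n$ to all integers by (\ref{lin}), and define $r_n=|z_n|^2$ and $\rho_n=\re(\bar z_{n-1}z_n)$ there. Equations (\ref{L})--(\ref{conic}) remain true, since they involve only constants of the recursion. From (\ref{en}) and (\ref{L}),
\[
\mu g+m_nE_n\rho_n=\tfrac12m_n^2(r_{n-1}+r_n)\ge m_n^2|z_{n-1}z_n|\ge m_n|L| .
\]
Therefore
\begin{equation}\label{low}
E_n\rho_n\ge|L|-\frac{\mu g}{m_n}.
\end{equation}
If the right side is positive for both masses, then every $\rho_n$ is positive and Section 3 applies for all $n$. In that case $r_n=t_{n+1}-t_n$ is also bounded away from zero, by (\ref{conic}) if $L\ne0$ and by (\ref{en}) if $g<0$.

\medskip\noindent
\emph{Every motion with $g<0$ is complete. A motion with $g>0$ and $E^2>|M^2-m^2|$ is complete if}
\begin{equation}\label{Lc}
|L|>L_c\equiv\frac{g\,\max(M,m)}{E}.
\end{equation}
\emph{In both cases $t_n\to\pm\infty$ as $n\to\pm\infty$.}
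\medskip

For a test mass, $L_c=GMm/c$ in ordinary units. The attractive motions of \cite{Art25,EKL} have $L=0$, and so lie below this threshold.

\section{Bound and unbound orbits}

\subsection*{Ellipses}

Let $|M^2-m^2|<E^2<(M+m)^2$. Then $q^2<0$, and $g>0$ by (\ref{en}). Define acute angles $\delta_n$ and their sum $\delta$ by
\[
\cos\delta_n=\frac{E_n}{m_n},\qquad \sin\delta_n=\frac{|q|}{m_n},\qquad \delta=\delta_0+\delta_1 .
\]
The addition formulas give $\cos\delta=\gamma$ and $\sin\delta=|q|/\mu$.

The step (\ref{mat}) rotates the pair $(z,\omega/|q|)$ through $\delta_{n+1}$. Hence $z_n=Z(\theta_n)$ and $\omega_n=|q|Z'(\theta_n)$, where $Z''=-Z$ and $\theta_n-\theta_{n-1}=\delta_n$. The curve $Z$ is a centred ellipse, possibly degenerate. After a shift of $\theta$ and a rotation or reflection of the plane,
\[
Z(\theta)=\sqrt{a(1-e)}\,\cos\theta+i\sqrt{a(1+e)}\,\sin\theta .
\]
Equations (\ref{en}) and (\ref{L}) give
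\begin{equation}\label{a}
a=\frac{\mu g}{|q|^2}=\frac{g}{\mu\sin^2\delta},\qquad |L|=|q|\,a\sqrt{1-e^2},
\end{equation}
in agreement with (\ref{ecc}).

Let $\psi_n=\theta_{n-1}+\theta_n=\psi_0+n\delta$. Substitution in (\ref{z}), (\ref{rho}) and (\ref{pos}) yields
\begin{gather}
r_n=a(1-e\cos2\theta_n),\qquad \rho_n=a(\cos\delta_n-e\cos\psi_n),\label{rr}\\
\mathbf y_n=(-1)^{n+1}\frac{m_n}{E}\,a\left(\cos\psi_n-e\cos\delta_n+i\sqrt{1-e^2}\,\sin\psi_n\right).\label{yy}
\end{gather}
So each body runs along a polygon inscribed in a fixed ellipse.

The times follow from $t_{n+1}-t_n=r_n$. Since $\psi_n=2\theta_n-\delta_n$ and $\psi_{n+1}=2\theta_n+\delta_{n+1}$,
\[
\sin\delta\,\cos2\theta_n=\cos\delta_n\sin\psi_{n+1}-\cos\delta_{n+1}\sin\psi_n .
\]
The sum of the $r_n$ telescopes because $\delta_{n+2}=\delta_n$. With a suitable origin of time we get a discrete Kepler equation,
\begin{equation}\label{kep}
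\Omega t_n=\psi_n-e\,b_n\sin\psi_n,\qquad
\Omega=\frac\delta a,\qquad b_n=\frac{\delta\cos\delta_{n+1}}{\sin\delta}.
\end{equation}
Here $\Omega$ is the mean angular frequency. With (\ref{G}) and (\ref{a}), the exact third law is
\begin{equation}\label{third}
a\sin^2(\Omega a)=GE .
\end{equation}
For weak binding it reduces to $\Omega^2a^3=G(M+m)$.

On a circular orbit the speed of $m$ is
\[
\frac{|z_0^2-z_{-1}^2|}{2a}=\sin\delta_0=\sqrt{\frac{GM^2}{Ea}} .
\]
It falls as $a^{-1/2}$ on wide orbits, so the rotation curve does not flatten.

We can now see that the threshold (\ref{Lc}) is sharp. By (\ref{a}), $|L|<\mu g/m_n$ is equivalent to $e>\cos\delta_n$. If $\delta/\pi$ is irrational, the $\psi_n$ of either parity are dense modulo $2\pi$, and (\ref{rr}) eventually gives $\rho_n<0$. \emph{So, outside a countable set of energies, every such bound motion with $|L|<L_c$ terminates.}

\subsection*{Scattering}

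Consider a complete motion with $E>M+m$. Take $q>0$, and now put $\cosh\delta_n=E_n/m_n$ and $\sinh\delta_n=q/m_n$. The solution of (\ref{mat}) is
\[
z_n=z_+\exp\theta_n+z_-\exp(-\theta_n),\qquad
\omega_n=q\,[z_+\exp\theta_n-z_-\exp(-\theta_n)],
\]
again with $\theta_n-\theta_{n-1}=\delta_n$. Equations (\ref{L}) and (\ref{en}) combine into
\[
2q^2\,\bar z_-z_+=-\mu g+iqL ,
\]
so $z_\pm\ne0$. By (\ref{rho}), the momentum of $m$ tends to $qz_+/\bar z_+$ in the future and to $-qz_-/\bar z_-$ in the past. The ratio of these limits gives the deflection angle $\chi$:
\begin{equation}\label{chi}
\exp(i\chi)=\frac{qL+i\mu g}{qL-i\mu g},\qquad
\tan\frac\chi2=\frac{g}{L\sqrt{\gamma^2-1}} .
\end{equation}
With impact parameter $|L|/q$ and fixed $g$, the differential cross section is Rutherford's, $(\mu g/2q^2)^2\sin^{-4}(\chi/2)$. This is exact at all energies. It holds at all angles for $g<0$, and at all angles reached with $|L|>L_c$ for $g>0$.

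\section{Discrete and continuous motion compared}

We now ask whether the effects of discreteness accumulate. Take a bound motion with $g=GMm$, $|L|>L_c$ and $E^2\ge M^2+m^2$. The last condition means $\delta\le\pi/2$. Define
\[
F(\psi)=a\bigl(\cos\psi-e+i\sqrt{1-e^2}\,\sin\psi\bigr),\qquad H(\psi)=\psi-e\sin\psi .
\]
Then $\mathbf R(t)=F(H^{-1}(\Omega t))$ is a Newtonian orbit with elements $a$, $e$ and $\Omega$. By (\ref{third}) it solves
\begin{equation}\label{newton}
\ddot{\mathbf R}=-GE\left(\frac{\delta}{\sin\delta}\right)^2\frac{\mathbf R}{|\mathbf R|^3}.
\end{equation}

Fix one body and let $n$ run over its vertices, so that $m_n$ is the mass of the other. Let $\mathbf S=(-1)^{n+1}E\,\mathbf y/m_n$ be its rescaled position. Parametrize its world line by $\psi$, linearly on each segment, with $\psi=\psi_n$ at the vertices.

For $\delta\le\pi/2$ we have
\[
1-\tfrac12\delta^2\le\cos\delta\le b_n\le\frac\delta{\sin\delta}\le1+\tfrac12\delta^2 ,
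\]
where the last step uses $\sin\delta\ge\delta-\delta^3/6$. At the vertices, (\ref{yy}) and (\ref{kep}) therefore give
\[
|\mathbf S-F|\le\tfrac12a\delta^2,\qquad |\Omega t-H|\le\tfrac12e\delta^2 .
\]
The vertices are $2\delta$ apart in $\psi$. On such an interval a function differs from its linear interpolant by at most $\delta^2/2$ times the maximum modulus of its second derivative. Since $|F''|\le a$ and $|H''|\le e$, on the whole world line
\[
|\mathbf S-F(\psi)|\le a\delta^2,\qquad |\Omega t-H(\psi)|\le e\delta^2 .
\]
Next,
\[
\frac{|F'|}{H'}=a\sqrt{\frac{1+e\cos\psi}{1-e\cos\psi}}\le a\sqrt{\frac{1+e}{1-e}},
\]
so $|F(\psi)-\mathbf R(t)|\le a\delta^2e\sqrt{(1+e)/(1-e)}$. Finally, $a\delta^2\le(\pi^2/4)\,a\sin^2\delta=(\pi^2/4)\,GE$. Adding the two position errors and restoring $c$ on the right, we obtain the following.

\medskip\noindent
\emph{For all real $t$, the positions of the two bodies satisfy}
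\begin{equation}\label{unif}
\Bigl|\mathbf y_m(t)-\frac ME\mathbf R(t)\Bigr|\le C\,\frac{GM}{c^2},\qquad
\Bigl|\mathbf y_M(t)+\frac mE\mathbf R(t)\Bigr|\le C\,\frac{Gm}{c^2},
\end{equation}
\emph{where}
\[
C=\frac{\pi^2}4\left(1+e\sqrt{\frac{1+e}{1-e}}\right).
\]

The bound depends neither on the elapsed time nor on the size of the orbit. For the masses and orbit of the Earth and the Sun it is below 4\,km. The only cumulative effect is a constant change of frequency, already included in (\ref{newton}), whose coefficient differs from $G(M+m)$ by a relative amount $O(\delta^2)$.

\section{Discrete interaction and repulsion}

We return to the model of \cite{dS12}. In this section $r_n$ and $v_n$ are the position and velocity of its test mass, and
\begin{equation}\label{ds}
t_{n+1}-t_n=2r_n,\qquad r_{n+1}=r_n(1+2v_n),\qquad v_{n+1}=v_n-\frac{2GM}{r_n},
\end{equation}
for as long as $r_n>0$. The replacement $c\to cN_M$, made there for composite sources, only changes the unit of velocity.

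\subsection*{The radial model to all orders}

Put $f_n=1+v_n$. Then $r_{n+1}/r_n=2f_n-1$ and $r_n(f_n-f_{n+1})=2GM$. Eliminating $r_n$ gives
\[
f_{n+2}=f_{n+1}-\frac{f_n-f_{n+1}}{2f_n-1}=f_n\,\frac{2f_{n+1}-1}{2f_n-1}.
\]
So $f_nf_{n+1}/(2f_n-1)$ is constant, and $f_n$ evolves by a M\"obius map, as the momenta do in \cite{Art25,EKL}. Calling the constant $1+\epsilon$, we have the exact energy integral
\begin{equation}\label{eps}
\epsilon=\frac{v_n^2-(1+v_n)\,2GM/r_n}{1+2v_n}.
\end{equation}
Using $r_{n+1}+r_n=2f_nr_n$,
\begin{align*}
r_{n+2}+2r_{n+1}+r_n&=2f_{n+1}(r_{n+1}+r_n)+4GM\\
&=4f_nf_{n+1}r_n+4GM=4(1+\epsilon)r_{n+1}+4GM .
\end{align*}
This recursion is linear. With $\sinh^2\eta=\epsilon$, its solution is
\begin{equation}\label{closed}
r_n=-\frac{GM}\epsilon+\Bigl(r_0+\frac{GM}\epsilon\Bigr)\cosh2n\eta
+2\bigl[(v_0-\epsilon)r_0-GM\bigr]\frac{\sinh2n\eta}{\sinh2\eta}.
\end{equation}
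Here $\eta$ is complex if $\epsilon<0$, and the cases $\epsilon=0,-1$ are obtained as limits. This is the closed form conjectured in \cite{dS12}.

\subsection*{The apparent repulsive phases}

To compare, we use the notation of that paper:
\[
w_0^2=v_0^2-\frac{2GM}{r_0},\qquad h=\frac{v_0}{w_0},\qquad X_n=2w_0n,\qquad W=\frac{w_0}2(1-h^4).
\]
For bound motion we take $w_0$ imaginary. At fixed $h$ and $X_n$, equation (\ref{eps}) gives
\begin{align*}
\epsilon&=w_0^2\bigl[1-v_0(1+h^2)+O(v_0^2)\bigr],\\
2n\eta&=X_n\bigl[1-\tfrac12v_0(1+h^2)+O(v_0^2)\bigr].
\end{align*}
Expanding (\ref{closed}),
\begin{align*}
\frac{r_n}{r_0}={}&\frac{1-h^2}2+hW+\Bigl(\frac{1+h^2}2-hW\Bigr)\cosh X_n+(h-W)\sinh X_n\\
&-\frac{v_0}2(1+h^2)X_n\Bigl(h\cosh X_n+\frac{1+h^2}2\sinh X_n\Bigr)+O(v_0^2).
\end{align*}
This is the sub-dominant solution of \cite{dS12}. Its last term was read there as a new effect that eventually overtakes the Newtonian one. We now see that it is the first Taylor term of a constant shift of frequency. The truncation fails when this term becomes comparable with the leading one.

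The exact motion has $\Delta v_n/\Delta t_n=-GM/r_n^2<0$ at each step, by (\ref{ds}). There is thus no repulsive phase and no range with a $1/r$ force, and the integral (\ref{eps}) contains no logarithm. The distance can grow exponentially in $n$, but then so does the time. As a function of time it is concave, so that $r(t)\le r_0+v_0(t-t_0)$, and there is no inflation.

\section{Conclusions}

The exchange of one massless quantum between two point masses is exactly solvable in $3+1$ dimensions. Conservation at the vertices gives the linear recursion (\ref{lin}). From it follow Kepler's conics, a third law, Rutherford's angle, and bound orbits that remain close to Newtonian ones for all time.

The same solution limits what the model can explain. Neither it nor its radial predecessor \cite{dS12} turns repulsive at large distances, and its rotation curves are Keplerian. Its periastron advance vanishes for every $g$, whereas General Relativity gives $6\pi G(M+m)/[c^2a(1-e^2)]$ per revolution, in agreement with observation \cite{Will}. A discrete theory of real gravity therefore needs a further ingredient, such as several quanta in flight, spin, or changes of rest mass. We have not treated these cases.

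\end{document}
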